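# A short construction of a strictly convex and smooth Banach space with the Daugavet property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantas, Kaasik and Perreau constructed norms on $L_1[0,1]$, arbitrarily close to the usual one, that are weakly midpoint locally uniformly rotund and Gâteaux smooth and whose duals have the Daugavet property. We give a much shorter proof. If the powers of an ergodic transformation in their formula are replaced by the dyadic rotations of the circle, the norm becomes a uniform limit of norms of vector-valued $L_1$-spaces, and the Daugavet equation passes to the limit. We also give a short direct proof for their original norms, in full generality.

## 1. Introduction

Scalars are real or complex. A Banach space $X$ has the *Daugavet property* if
$$\|\mathrm{Id}+R\|=1+\|R\|$$
for every bounded rank-one operator $R$ on $X$ [KSSW]. Taking adjoints shows that the property passes from $X^*$ to $X$.

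The space $X$ is *weakly midpoint locally uniformly rotund* (wMLUR) if $\|f\pm h_n\|\to\|f\|=1$ implies $h_n\to0$ weakly. Such a space is strictly convex. (This is the standard definition and the one verified in [DKP, Theorem 3.5]. The condition printed in Definition 2.1(a) there is weak local uniform rotundity.)

Kadets [K] asked whether a strictly convex Banach space can have the Daugavet property. Incomplete examples were known, both strictly convex [K, KMMP] and smooth [H]. Dantas, Kaasik and Perreau settled the complete case.

**Theorem 1** ([DKP]). *For every $\varepsilon>0$ there is a norm $\|\cdot\|$ on $L_1[0,1]$ with*
$$\|f\|_1\le\|f\|\le(1+\varepsilon)\|f\|_1$$
*such that $X=(L_1[0,1],\|\cdot\|)$ is wMLUR and Gâteaux smooth, and both $X^*$ and $X$ have the Daugavet property.*

To my knowledge, theirs is the only proof so far. It uses the norm
$$\int\Big(\sum_{k\in\mathbb Z}a_k|f\circ T^k|^2\Big)^{1/2}d\mu$$
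for an ergodic transformation $T$. The main work is the Daugavet property of $X^*$. It takes five lemmas, including an approximate splitting into functions of small support and an inductive construction of disjoint almost norming functions. A pigeonhole argument and the slice characterization of the Daugavet property then finish the proof.

**What is new.** The theorems in this note are those of [DKP]. The contribution is the following simplification.

1. We replace $\mathbb Z$ by the group of dyadic rotations, which is an increasing union of *finite* groups. Truncating the sum to a finite subgroup gives exactly a space $L_1(I;E)$ with $E$ finite-dimensional. The Daugavet property of $X^*$ then follows by taking a limit. None of the five lemmas is needed, and neither are slices.
2. Strict convexity follows from one observation, without a case analysis: the proportionality factor in the equality case of the triangle inequality is an invariant function.
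3. For the original norms of [DKP], we obtain the Daugavet equation on $X^*$ from a single summation identity, without induction, pigeonholing or slices.

The form of the norm, the smoothness argument and the passage from strict convexity to wMLUR are taken from [DKP]. We include their proofs.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 carries out item 3 and is not needed for Theorem 1. Besides basic analysis, we use two textbook facts [DU, Chapters III and IV].

* If $I$ is an interval and $E$ is a finite-dimensional normed space, then $L_1(I;E)^*=L_\infty(I;E^*)$ isometrically.
* (Dunford–Pettis) A bounded, uniformly integrable sequence in $L_1$ of a probability space has a weakly convergent subsequence.

## 2. The norm

Let a countable group $G$, with identity $e$, act by measure-preserving maps on a probability space $(\Omega,\mu)$. Fix weights $w_g>0$ with $\sum_g w_g^2=1$ and $W=\sum_g w_g<\infty$. For $f\in L_1(\mu)$ put
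$$Jf(t)=\big(w_gf(gt)\big)_{g\in G},\qquad \|f\|=\int_\Omega|Jf|\,d\mu,$$
where $|\cdot|$ is the norm of $\ell_2(G)$. The Cauchy–Schwarz and triangle inequalities give
$$\sum_g w_g^2|f(gt)|\le|Jf(t)|\le\sum_g w_g|f(gt)|,$$
so
$$\|f\|_1\le\|f\|\le W\|f\|_1. \tag{1}$$
Write $X=(L_1(\mu),\|\cdot\|)$. To get $W\le1+\varepsilon$, first choose the weights with $g\ne e$ to have sum less than $\min(\varepsilon,1)$, and then choose $w_e\le1$ to meet the normalization.

The action is *ergodic* if every measurable set that is invariant up to null sets has measure $0$ or $1$. In that case a measurable real function $c$ with $c\circ g=c$ a.e. for all $g$ is a.e. constant, as one sees from the sets $\{c>s\}$.

**The dyadic action.** For Theorem 1, take $\Omega=\mathbb R/\mathbb Z$ with Lebesgue measure, and let
$$G_n=2^{-n}\mathbb Z/\mathbb Z,\qquad G=\bigcup_nG_n$$
act by translation. Thus
$$\|f\|=\int_0^1\Big(\sum_{g\in G}w_g^2|f(t+g)|^2\Big)^{1/2}dt .$$
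This action is ergodic. Indeed, the Fourier coefficients of the indicator of an invariant set $A$ satisfy $\widehat{\chi_A}(k)=e^{2\pi ik/2^n}\widehat{\chi_A}(k)$ for all $n$, so they vanish for $k\neq0$.

## 3. The Daugavet property

The following lemma is a special case of a result of Martín and Villena [MV]. We give the short proof.

**Lemma 2.** *If $I$ is an interval of positive length and $E\neq\{0\}$ is a finite-dimensional normed space, then $L_\infty(I;E)$ has the Daugavet property.*

*Proof.* Write a rank-one operator as $R=F(\cdot)\Phi$ with $\|\Phi\|_\infty=1$, so that $\|R\|=\|F\|$. Fix $\Psi$ in the unit ball and $0<\delta<1$. Choose disjoint sets $A_1,A_2,\dots$ of positive measure on which $\|\Phi(t)\|_E>1-\delta$, and put $D_j=\chi_{A_j}(\Phi-\Psi)$.

Every finite sum $\sum\lambda_jD_j$ with $|\lambda_j|=1$ has norm at most $2$. Hence $\sum_j|F(D_j)|\le2\|F\|$, and so $F(D_j)\to0$.

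The function $\Psi+D_j$ equals $\Phi$ on $A_j$ and $\Psi$ elsewhere, so it lies in the unit ball. Its image under $\mathrm{Id}+R$ equals $(1+F(\Psi)+F(D_j))\Phi$ on $A_j$. Letting $j\to\infty$, we get
$$\|\mathrm{Id}+R\|\ge(1-\delta)\,|1+F(\Psi)|.$$
The supremum of the right side over $\delta$ and $\Psi$ is $1+\|R\|$. The reverse bound is the triangle inequality. ∎

**Proposition 3.** *For the dyadic action, $X^*$ has the Daugavet property.*

*Proof.* Let $X_n$ be $L_1[0,1]$ with the norm
$$\|f\|_{(n)}=\int_0^1\Big(\sum_{g\in G_n}w_g^2|f(t+g)|^2\Big)^{1/2}dt .$$
Let $E_n$ be the space of scalar families $x=(x_r)_{r\in G_n}$ with the norm
$$\|x\|_{E_n}=\sum_{r\in G_n}\Big(\sum_{g\in G_n}w_g^2|x_{r+g}|^2\Big)^{1/2}.$$
The translates of $I_n=[0,2^{-n})$ by $G_n$ partition the circle, so
$$\|f\|_{(n)}=\int_{I_n}\big\|(f(t+r))_{r\in G_n}\big\|_{E_n}\,dt .$$
Thus cutting $f$ into its $2^n$ pieces is a linear isometry of $X_n$ onto $L_1(I_n;E_n)$. By Lemma 2, $X_n^*$ has the Daugavet property.

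Put $\delta_n=\sum_{g\notin G_n}w_g$, so that $\delta_n\to0$. The triangle inequality in $\ell_2(G)$ gives $\|f\|\le\|f\|_{(n)}+\delta_n\|f\|_1$. By (1),
$$(1-\delta_n)\|f\|\le\|f\|_{(n)}\le\|f\|. \tag{2}$$
So, for large $n$, the spaces $X_n^*$ and $X^*$ are the same vector space, with norms differing by a factor of at most $(1-\delta_n)^{-1}$. Consequently the norm of any fixed bounded operator on $X_n^*$ tends to its norm on $X^*$. For a rank-one operator $R$, the equation $\|\mathrm{Id}+R\|=1+\|R\|$ holds on every $X_n^*$, and therefore on $X^*$. ∎

## 4. Smoothness and rotundity

**Proposition 4.** *For any ergodic action, $X$ is Gâteaux smooth and wMLUR.*

*Proof.* Let $f\ne0$ in $X$. The set $\{Jf=0\}$ consists of those $t$ for which $f$ vanishes on the whole orbit $Gt$. It is invariant and does not have full measure. Hence $Jf\ne0$ a.e.

*Smoothness.* A Hilbert norm is differentiable away from $0$. So for $f\neq0$ and $h\in X$, the quotients $(|Jf+sJh|-|Jf|)/s$ converge a.e. as the real number $s$ tends to $0$. They are dominated by $|Jh|\in L_1(\mu)$. Therefore $\lim_{s\to0}(\|f+sh\|-\|f\|)/s$ exists.

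*Strict convexity.* Suppose $\|f\|=\|h\|=1$ and $\|f+h\|=2$. Then $|Jf+Jh|=|Jf|+|Jh|$ a.e. Hence $Jh(t)=c(t)Jf(t)$ for a.e. $t$, where $c=|Jh|/|Jf|$. This equation says that $h=c(t)f$ on the orbit $Gt$, on which $f$ is not identically zero. So $c(t)$ is determined by the orbit, and $c\circ g=c$ a.e. for each $g$. By ergodicity $c$ is a.e. a constant. Then $h=cf$, and comparing norms gives $c=1$.

*wMLUR.* Suppose $\|f\pm h_n\|\to\|f\|=1$, and put
$$d_n=\tfrac12\big(|Jf+Jh_n|+|Jf-Jh_n|\big)-|Jf| .$$
Then $\int d_n\,d\mu\to0$, and the triangle inequality gives
$$d_n\ge0,\qquad w_e|h_n|\le|Jh_n|\le|Jf|+d_n .$$
So $(h_n)$ is bounded and uniformly integrable, and each of its subsequences has a weakly convergent subsequence. Any such limit $h$ satisfies $\|f\pm h\|\le1$, so $h=0$ by strict convexity. Hence $h_n\to0$ weakly. ∎

**Proof of Theorem 1.** Take the dyadic action with $W\le1+\varepsilon$, and apply (1) and Propositions 3 and 4. ∎

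## 5. The original norms

We now recover the results of [DKP] for their own norms, with arbitrary probability space, transformation and weights. Let $G=\mathbb Z$ act on $(\Omega,\mu)$ through an invertible measure-preserving map $T$. With $w_k=\sqrt{a_k}$, the norm of Section 2 is exactly that of [DKP]. We identify $X^*$ with $L_\infty(\mu)$ by $\Phi(f)=\int\Phi f\,d\mu$. The dual norm $\|\cdot\|_*$ is equivalent to $\|\cdot\|_\infty$.

**Theorem 5** ([DKP, Theorems 3.4, 3.5, 3.6 and 3.10]).

(a) *The following are equivalent: $T$ is ergodic; $X$ is wMLUR; $X$ is strictly convex; $X$ is Gâteaux smooth; $X$ contains no isometric copy of $\ell_1^2$.*

(b) *If $\mu$ is atomless, then $X^*$ and $X$ have the Daugavet property, whether or not $T$ is ergodic.*

*Proof of (a).* If $T$ is ergodic, Proposition 4 gives the other four conditions. Otherwise take an invariant set $A$ with $0<\mu(A)<1$. Then
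$$\|\alpha\chi_A+\beta\chi_{\Omega\setminus A}\|=|\alpha|\mu(A)+|\beta|\mu(\Omega\setminus A).$$
So $X$ contains $\ell_1^2$ isometrically, and all four conditions fail. ∎

*Proof of (b).* Fix $N\in\mathbb N$ and put
$$C=1+2\sum_kw_k\min(1,|k|/N).$$
By dominated convergence, $C\to1$ as $N\to\infty$.

*Step 1: one inequality.* Call a finite family of measurable functions $v_i\ge0$ *slow* if $\sum_iv_i=1$ and $\sum_i|v_i\circ T-v_i|\le2/N$. By telescoping, such a family satisfies $\sum_i|v_i\circ T^k-v_i|\le2\min(1,|k|/N)$ for all $k\in\mathbb Z$. The triangle inequality in $\ell_2(\mathbb Z)$ gives
$$|J(v_if)|\le v_i|Jf|+\sum_kw_k\,|v_i\circ T^k-v_i|\,|f\circ T^k| .$$
Summing over $i$, integrating and using (1), we get
$$\sum_i\|v_if\|\le C\|f\|\qquad(f\in X). \tag{3}$$

*Step 2: cut-off functions.* Partition $\Omega$ into sets $B_1,\dots,B_q$ of measure $1/q$. Let $\theta(j)=\min\{1,\max\{0,2-|j|/N\}\}$, and put
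$$p_i=\frac1N\sum_{j=0}^{N-1}\chi_{B_i}\circ T^j,\qquad u_i=\max_{j\in\mathbb Z}\ \theta(j)\,\chi_{B_i}\circ T^j .$$
The averages $p_i$, and the estimate (3) for them, come from [DKP, Lemma 3.7].

The family $(p_i)$ is slow, because $p_i\circ T-p_i=(\chi_{B_i}\circ T^N-\chi_{B_i})/N$. Each pair $(u_i,1-u_i)$ is slow, because $|\theta(j-1)-\theta(j)|\le1/N$. Since $\theta(j)=1$ for $|j|\le N$ and $\theta(j)=0$ for $|j|\ge2N$,
$$u_ip_i=p_i,\qquad\sum_iu_i\le4N,\qquad\mu\{u_i\ne0\}\le4N/q .$$
In particular $0\le p_i\le u_i\le1$. For fixed $N$ and $f$, (1) and absolute continuity of the integral give
$$\max_i\|p_if\|\le\max_i\|u_if\|\longrightarrow0\qquad(q\to\infty). \tag{4}$$

*Step 3: the Daugavet equation.* Let $R=F(\cdot)\Phi$ with $F\in X^{**}$ and $\|\Phi\|_*=1$. Fix $\Psi\in B_{X^*}$ and $f\in B_X$, and put
$$\Psi_i=u_i\Phi+(1-u_i)\Psi,\qquad c_i=\Phi(p_if).$$
By (3), $|\Psi_i(x)|\le\|u_ix\|+\|(1-u_i)x\|\le C\|x\|$ for all $x\in X$, so $\|\Psi_i\|_*\le C$. Also $\sum_i\|p_if\|\le C$ by (3). Since $\Psi_i(p_if)=c_i$ and $\sum_ic_i=\Phi(f)$,
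$$\begin{aligned}
C^2\,\|\mathrm{Id}+R\|&\ge\Big|\sum_i(\Psi_i+R\Psi_i)(p_if)\Big|=\Big|\sum_ic_i\big(1+F(\Psi_i)\big)\Big|\\
&=\Big|\big(1+F(\Psi)\big)\Phi(f)+F\Big((\Phi-\Psi)\sum_ic_iu_i\Big)\Big| .
\end{aligned}$$
By (4), $\|\sum_ic_iu_i\|_\infty\le4N\max_i|c_i|\to0$ as $q\to\infty$. Letting $q\to\infty$ and then $N\to\infty$ gives
$$\|\mathrm{Id}+R\|\ge|1+F(\Psi)|\,|\Phi(f)|.$$
The supremum of the right side over $\Psi$ and $f$ is $1+\|R\|$. ∎

**Remark 6 (the operator Daugavet property).** For atomless $\mu$, [DKP, Theorem 3.14] also proves the following. Let $x_1,\dots,x_m\in S_X$, let $\varepsilon>0$, and let
$$S=\{x\in B_X:\operatorname{Re}\Phi(x)>1-\alpha\},\qquad\|\Phi\|_*=1,\quad0<\alpha<1.$$
Then there is $y\in S$ such that, for every $z\in B_X$, some operator $U$ on $X$ satisfies $\|U\|\le1+\varepsilon$, $Uy=z$ and $\|Ux_l-x_l\|<\varepsilon$ for all $l$.

This too follows from (3) and (4). Choose $N$ and $f\in B_X$ with $C\le1+\varepsilon$ and $\operatorname{Re}\Phi(f)>C(1-\alpha)$. Then choose $q$ with $\|u_ix_l\|<\varepsilon/2$ for all $i,l$. By (3), some $i$ has $\operatorname{Re}\Phi(p_if)>(1-\alpha)\|p_if\|$, so $y=p_if/\|p_if\|$ lies in $S$. Take $\Theta\in S_{X^*}$ with $\Theta(y)=1$ and, as in [DKP], put
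$$Ux=(1-u_i)x+\Theta(u_ix)\,z .$$
Then $\|U\|\le C$, $Uy=z$ and $\|Ux_l-x_l\|\le2\|u_ix_l\|<\varepsilon$.

The same argument applies to the dyadic norm. Take $p_i=u_i=\chi_{B_i}$, where $B_1,\dots,B_q$ partition the circle into $G_n$-invariant sets of measure $1/q$. The norm $\|\cdot\|_{(n)}$ is additive over $G_n$-invariant partitions, so for large $n$ inequality (2) gives (3) for such partitions, with $C=(1-\delta_n)^{-1}$.
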